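# Almost sure null controllability of semilinear parabolic SPDEs with nonlinear noise and a single control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic heat equation with drift $f(y)$ and noise $\sigma(y)\,dW$ in a bounded domain of any dimension, controlled by one localized force in the drift. For Lipschitz nonlinearities with asymptotes at $\pm\infty$, we prove that every state can be steered to zero almost surely, with almost surely finite energy, if and only if the two asymptotes of $\sigma$ are parallel. The controls have moments of all orders when $\sigma$ vanishes to third order at the origin. If $0$ is an isolated zero of $\sigma$, the same condition characterizes small-time *local* null controllability, which is therefore not decided by the linearized equation. We also show that local null controllability fails at every time, in the usual square-integrable class, for noises such as $(ay+y^2)\,dW$. For these classes of nonlinearities, this settles a problem posed by Hernández-Santamaría, Le Balc'h and Peralta.

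## 1. Introduction

### 1.1. Notation and main results

The deterministic heat equation remains null controllable under Lipschitz perturbations, and local null controllability of its smooth semilinear versions follows by linearization (see [FI96, FCZ00]). We examine what is left of these two principles when the nonlinearity also enters the noise.

Let $W$ be a real Brownian motion on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, with augmented natural filtration $\mathbb F=\{\mathcal F_t\}_{t\ge0}$. Let $\mathcal O\subset\mathbb R^d$, $d\geq 1$, be a bounded connected open set with $C^2$ boundary. Let $\mathcal O_0\subset\mathcal O$ be a nonempty open set such that $D:=\mathcal O\setminus\overline{\mathcal O_0}$ is nonempty. We consider

$$
\begin{cases}
dy=(\Delta y+f(y)+\chi_{\mathcal O_0}h)\,dt+\sigma(y)\,dW(t)&\text{in }(0,T)\times\mathcal O,\\
y=0&\text{on }(0,T)\times\partial\mathcal O,\\
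y(0)=y_0&\text{in }\mathcal O.
\end{cases}\tag{1.1}
$$

The linear theory starts with [BRT03]. Null controllability was obtained in [TZ09] with a second control acting everywhere in the diffusion, and in [Lü11] with one control when the coefficients do not depend on $x$. For a noise $b(x)y\,dW$, one control suffices on the torus if $b$ is analytic [LW26], but may not suffice if $b$ is only smooth [HL26].

Less is known for nonlinear equations. Lipschitz nonlinearities are treated in [HLP23] with two controls. With one control, [HLP22] proves *statistical* local controllability for power nonlinearities, with nonlinear noise allowed when $d=1$: small data reach zero with probability at least $1-\varepsilon$. The recent work [HP26] reaches probability one on the torus for a class of noises whose nonlinear examples act on Fourier coefficients or on a finite Fourier projection of the state. For a pointwise nonlinearity $\sigma(y)$, local null controllability with probability one is posed as an open problem in [HLP22, Section 1.1] and [HLP24, Section 1.2].

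We write $\|\cdot\|$ for the norm of $L^2(\mathcal O)$ and $\langle u,v\rangle=\int uv\,dx$. The set $\mathscr U$ of controls consists of the progressively measurable processes $h$ such that
$$\int_0^T\|h(t)\|^2_{L^2(\mathcal O_0)}\,dt<\infty\quad\text{a.s.}$$
It contains the usual space $L^2_{\mathbb F}(0,T;L^2(\mathcal O_0))$. Except in Theorem 1.6, we assume the following.

**(H1)** The functions $f,\sigma$ are globally Lipschitz, of class $C^2$ near $0$, and $f(0)=\sigma(0)=0$.

**(H2)** There are real numbers $a_\pm,b_\pm$ such that $\sigma(r)-a_\pm r$ and $f(r)-b_\pm r$ are bounded on $\{\pm r\ge0\}$.

By the variational theory and localization, for $y_0\in L^2(\mathcal O)$ and $h\in\mathscr U$, system (1.1) has a unique adapted weak solution with paths in $C([0,T];L^2(\mathcal O))\cap L^2(0,T;H^1_0(\mathcal O))$.

**Definition 1.1.** A state $y_0$ is null controllable at time $T$ if $y(T)=0$ a.s. for some $h\in\mathscr U$. System (1.1) is *globally* null controllable at time $T$ if every $y_0\in L^2(\mathcal O)$ is null controllable. It is *locally* null controllable at time $T$ if this holds for all $y_0$ in a neighbourhood of $0$.

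Our main result is a necessary and sufficient condition.

**Theorem 1.2.** *Assume (H1)–(H2) and let $T>0$.*

*(i) If $a_+=a_-$, then (1.1) is globally null controllable at time $T$.*

*(ii) If $a_+\ne a_-$, it is not. More precisely, let $\xi\in L^2(\mathcal O)$ not vanish identically in $D$. Then the solutions starting from $y_0=\lambda\xi$ satisfy*
$$\lim_{\lambda\to\infty}\ \sup_{h\in\mathscr U}\ \mathbb P\big(y(T)=0\big)=0 .$$

When the noise is flat at the origin, the criterion is also valid in the usual control space.

**Theorem 1.3.** *Assume (H1)–(H2), $a_+=a_-$, and $\sigma(r)=O(|r|^3)$ as $r\to0$. Then the control in Theorem 1.2(i) can be chosen so that $\mathbb E\|h\|^p_{L^\infty((0,T)\times\mathcal O_0)}<\infty$ for every $p<\infty$.*

Theorem 1.2(i) covers $\sigma(y)=\sin y$, $\tanh y$ and $ay+y^2/(1+y^2)$. Theorem 1.3 covers $\sin^3y$ and $y-\sin y$. In contrast with [HLP23], no control acts in the diffusion. In contrast with [HLP22], the target is reached with probability one, from every initial state and in every dimension.

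### 1.2. Applications

Under (H1), the linearization of (1.1) at $0$ is always null controllable. One might therefore expect the obstruction in Theorem 1.2(ii) to concern large data only. In fact it also applies to small data.

**Theorem 1.4.** *Assume (H1)–(H2) and $a_+\neq a_-$.*

*(i) If $0$ is an isolated zero of $\sigma$, there are $T_0,\eta>0$ and $\zeta\in C_c^\infty(D)$ such that no state $\varepsilon\zeta$ with $0<\varepsilon\le\eta$ is null controllable at any time $T\le T_0$.*

*(ii) If $\sigma$ has no zero in $(0,\infty)$, or no zero in $(-\infty,0)$, then for every $T>0$ and $h\in\mathscr U$, a solution with $y(T)=0$ a.s. vanishes identically in $[0,T]\times D$.*

Combining this with Theorem 1.2 gives the following.

**Corollary 1.5.** *Assume (H1)–(H2) and that $0$ is an isolated zero of $\sigma$. The following are equivalent:*

1. *(1.1) is locally null controllable at every time;*
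2. *(1.1) is globally null controllable at some time;*
3. *(1.1) is globally null controllable at every time;*
4. *$a_+=a_-$.*

For example, the analytic coefficient $\sigma(y)=ay+\varepsilon(\sqrt{1+y^2}-1)$ destroys local null controllability at every time, for any $a$ and any $\varepsilon\neq0$. So does $\sigma(y)=y+(y-M)_+$ with $M>0$, although it is linear on $(-\infty,M]$.

Our second application allows arbitrary growth. We replace (H1)–(H2) by the following assumption.

**(G)** $\sigma(r)=ar+g(r)$, where $a\in\mathbb R$, the functions $f,g$ are continuous, $g(0)=0$, $g(r)>0$ for $r\ne0$, $\liminf_{|r|\to\infty}g(r)/|r|>0$, and $|f(r)|\le C(|r|+g(r))$.

**Theorem 1.6.** *Assume (G). Let $y\in L^2_{\mathbb F}(\Omega;C([0,T];L^2(D)))$, with $g(y)\in L^2(0,T;L^1_{\rm loc}(D))$ a.s., satisfy*
$$dy=(\Delta y+f(y))\,dt+\sigma(y)\,dW(t)\quad\text{in }\mathcal D'(D).\tag{1.2}$$
*If $y(T)=0$ in $D$ a.s., then $y=0$ in $[0,T]\times D$ a.s.*

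The condition on $g(y)$ only serves to give a meaning to (1.2). After changing the sign of $W$ if necessary, the theorem applies to $\sigma(y)=ay+\gamma y^m$ and $f(y)=\alpha y^p$, for $\gamma\neq0$, even $m$ and integers $2\le p\le m$. For these equations the question of [HLP22] has a negative answer, and the probability $1-\varepsilon$ obtained there cannot be improved to $1$.

**Remark 1.7.** The controls come from repeated attempts, each of which succeeds with probability at least $1/2$ from any state. An attempt uses the classical exponential change of unknown and a time iteration in the spirit of [LLT13, HLP22].

The obstruction comes from the even part of $\sigma$. It has a sign, so it converts oscillating waves sent by the control into non-oscillating ones, and only much larger waves can cancel those. The regeneration of low frequencies by noise appears for linear equations in [HR23]. Our small-ball estimate, Lemma 3.4, is related to the perturbation method of [Cha19].

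### 1.3. Outline of the paper

Section 2 constructs the controls. Section 3 proves a deterministic bound for all null-controlled trajectories when $a_+\ne a_-$, and with it Theorem 1.2(ii). Section 4 contains the proofs of Theorems 1.4 and 1.6. Section 5 describes what remains open, and the appendix collects two standard tools.

We use one convention throughout. Conditionally on $\mathcal F_s$, where $s$ is a bounded stopping time, $y(s+\cdot)$ solves (1.1) for the shifted Brownian motion, with a deterministic initial state and an admissible control. Estimates proved for deterministic data and all controls therefore hold conditionally on $\mathcal F_s$.

## 2. Construction of the controls

In this section $a_+=a_-=:a$. Since $0$ is an equilibrium, we may assume $T\le1$. We set $\gamma=\min\{1,2/d\}$.

### 2.1. Technical lemmas

**Lemma 2.1.** *There is $C_0\geq 1$ such that, for all $\tau\in(0,1]$ and $\xi\in L^2(\mathcal O)$, some control $u$ with $\|u\|_{L^\infty}\le e^{C_0/\tau}\|\xi\|$ steers the solution of the Dirichlet problem*
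$$\partial_tv=\Delta v+f(v)+\chi_{\mathcal O_0}u,\qquad v(0)=\xi,$$
*to $v(\tau)=0$.*

This is known. When $f(v)$ is replaced by $\alpha(t,x)v$, it is [FCZ00, Theorem 3.1], with $C_0$ depending only on $\mathcal O$, $\mathcal O_0$ and a bound for $\|\alpha\|_{L^\infty}$. Since $f(r)/r$ is bounded and continuous, the Kakutani argument of that paper, with $\alpha=f(z)/z$, gives the statement.

The admissible pairs $(\xi,u)$ form a closed subset of $L^2\times L^2$. By the Jankov–von Neumann theorem we may thus take $u$ to be a universally measurable function of $\xi$. The energy estimate, the embedding $L^\infty_tL^2_x\cap L^2_tH^1_{0,x}\subset L^{2+4/d}_{t,x}$ and the maximum principle give
$$\|v\|_{L^{2+2\gamma}((0,\tau)\times\mathcal O)}\le e^{C/\tau}\|\xi\|,\qquad \|u\|_{L^\infty}+\|v\|_{L^\infty}\le e^{C/\tau}\|\xi\|_{L^\infty}.\tag{2.1}$$

A *move* on $[s,s+\tau]$ with parameter $\theta\in\mathbb R$ is the control
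$$h(t)=\Gamma(t)\,u(t-s),\qquad \Gamma(t)=\exp\big(\theta(W(t)-W(s))-\tfrac12\theta^2(t-s)\big),$$
where $u$ is given by Lemma 2.1 for $\xi=y(s)$. A move is adapted, and it vanishes if $y(s)=0$.

**Lemma 2.2.** *After a move on $[s,s+\tau]$ we have*
$$\mathbb E\big(\|y(s+\tau)\|^p\mid\mathcal F_s\big)\le C_p\,\tau^{p/2}\qquad\text{if }\theta=a,\ p\ge2,\tag{2.2}$$
$$\mathbb E\big(\|y(s+\tau)\|^2\mid\mathcal F_s\big)\le e^{C_1/\tau}\|y(s)\|^{2+2\gamma}\qquad\text{if }\theta=\sigma'(0).\tag{2.3}$$
*The constants do not depend on $y(s)$.*

*Proof.* Take $s=0$. The process $z=y-\Gamma v$ satisfies $z(0)=0$, $z(\tau)=y(\tau)$ and $dz=(\Delta z+F)dt+H\,dW$, where
$$|F|+|H|\le C|z|+\mathcal R,\qquad \mathcal R=|f(\Gamma v)-\Gamma f(v)|+|\sigma(\Gamma v)-\theta\Gamma v|.$$
Itô's formula for $\|z\|^2$ and the Burkholder–Davis–Gundy and Grönwall inequalities yield
$$\mathbb E\|z(\tau)\|^p\le C_p\,\mathbb E\Big(\int_0^\tau\|\mathcal R\|^2dt\Big)^{p/2}.$$
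If $\theta=a$, then (H2) gives $\mathcal R\le C(1+\Gamma)$, however large $v$ is. This proves (2.2).

By (H1), we have $|f(r)-f'(0)r|+|\sigma(r)-\sigma'(0)r|\le C\min\{|r|,r^2\}\le C|r|^{1+\gamma}$. Hence for $\theta=\sigma'(0)$ we have $\mathcal R\le C(\Gamma+\Gamma^{1+\gamma})|v|^{1+\gamma}$, and (2.3) follows from (2.1). ∎

### 2.2. Proof of Theorem 1.2(i)

We first describe one *attempt* on an interval $[s,s+2\ell]$. For $L$ large and $\varepsilon\in(0,\ell)$ small, put
$$\mu=1+\tfrac\gamma2,\qquad \tau_j=\ell(1-\mu^{-1})\mu^{-j},\qquad \eta_j=e^{-L\mu^j},\qquad t_0=s+\ell,\qquad t_{j+1}=t_j+\tau_j.$$
Then $t_j\to s+2\ell$. Take $h=0$ until $t_0-\varepsilon$, and make a move with parameter $a$ on $[t_0-\varepsilon,t_0]$. Next, make moves with parameter $\sigma'(0)$ on the intervals $[t_j,t_{j+1}]$ for as long as $\|y(t_j)\|\le\eta_j$. At the first violation of this condition, set $h=0$ for the rest of the attempt.

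By Lemma 2.2 and Markov's inequality, the conditional probability of a violation given $\mathcal F_s$ is at most
$$C\varepsilon\eta_0^{-2}+\sum_{j\ge0}e^{C_1/\tau_j}\eta_j^{2+2\gamma}\eta_{j+1}^{-2}
=C\varepsilon e^{2L}+\sum_{j\ge0}e^{-(\gamma L-C_1/\tau_0)\mu^j}.$$
Choose $L\ge C_0/\tau_0$, and then $\varepsilon$, so that this is at most $1/2$. After time $t_0$ we have $|h|\le\Gamma$, so $h$ is a.s. bounded on $[s,s+2\ell]$. If there is no violation, continuity gives $y(s+2\ell)=0$.

Now divide $[0,T)$ into consecutive intervals $I_k$ of length $2\ell_k=T/(k(k+1))$, $k\geq1$, and make one attempt on each. The first $k$ attempts all fail with probability at most $2^{-k}$. After a success, both $y$ and $h$ remain zero. Thus, almost surely, only finitely many attempts use a nonzero control. It follows that $h\in\mathscr U$ and $y(T)=0$ a.s. ∎

### 2.3. Extra integrability of the control and proof of Theorem 1.3

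We modify the attempts so that the probability of a failure is small compared with the cost of the next attempt.

*Step 1: moves with parameter $a$.* For such a move of small length $\varepsilon$, we claim that
$$\mathbb P\big(\|y(s+\varepsilon)\|_{L^\infty}>\varepsilon^{3/8}\mid\mathcal F_s\big)\le \exp(-c\,\varepsilon^{-1/20}).\tag{2.4}$$
Take $s=0$. The function $g(r)=\sigma(r)-ar$ is bounded, and $z=\Gamma^{-1}y-v$ solves
$$dz=\big(\Delta z+\Gamma^{-1}f(y)-f(v)-a\Gamma^{-1}g(y)\big)dt+\Gamma^{-1}g(y)\,dW,\qquad z(0)=0.$$
Until $\Gamma$ leaves $[1/2,2]$, the noise coefficient is bounded and the source is at most $C(1+|z|)$. Let $Z$ be the stochastic convolution of the noise coefficient, cut off at that exit time. Before the exit, the maximum principle applied to $z-Z$ gives $\|z\|_{L^\infty}\le C(\varepsilon+\sup_t\|Z(t)\|_{L^\infty})$. The exit occurs before time $\varepsilon$ with probability at most $Ce^{-c/\varepsilon}$. Lemma A.2 with $\lambda=c\varepsilon^{-1/40}$ now proves (2.4).

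*Step 2: moves with parameter $\sigma'(0)=0$.* Suppose that $\|y(s)\|_{L^\infty}\le\eta$, where $\eta$ is small and $e^{C/\tau}\le\eta^{-1/10}$ for the constant $C$ in (2.1). Then $|h|+|v|\le\eta^{9/10}$. We claim that
$$\mathbb P\big(\|y(s+\tau)\|_{L^\infty}>\eta^{6/5}\mid\mathcal F_s\big)\le C\exp(-c\,\eta^{-3}).\tag{2.5}$$
Let $\hat y$ solve the equation in which the argument of $\sigma$ is truncated at $\pm2\eta^{9/10}$. Its noise coefficient is bounded by $C\eta^{27/10}$. The maximum principle and Lemma A.2 show that $|\hat y-v|\le\eta^{6/5}$ throughout the move, outside an event of probability at most $C\exp(-c\eta^{-3})$. When this bound holds the truncation is inactive, so $\hat y=y$ by pathwise uniqueness. This proves (2.5).

*Step 3: the new attempts.* Let $\varepsilon_k=e^{-\Lambda k^2}$ with $\Lambda$ large. On $I_k$, make consecutive moves of length $\varepsilon_k$ with parameter $a$, at most $\lfloor\ell_k/\varepsilon_k\rfloor$ of them, until one ends with $\|y\|_{L^\infty}\le\eta_0:=\varepsilon_k^{3/8}$. Then make moves with parameter $0$ and lengths $\tau_j=\frac{\ell_k}6(5/6)^j$, for as long as the $j$-th of them starts with $\|y\|_{L^\infty}\le\eta_j:=\eta_0^{(6/5)^j}$. Set $h=0$ on the rest of $I_k$.

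For large $\Lambda$, the condition $e^{C/\tau_j}\le\eta_j^{-1/10}$ holds for all $j$ and $k$. By (2.4)–(2.5), the $k$-th attempt fails with probability at most
$$\exp(-c\,\ell_k\varepsilon_k^{-21/20})+C\exp(-c\,\varepsilon_k^{-9/8})\le\exp(-\varepsilon_k^{-1.04}).$$

In each attempt, $|h|\le1$ after the last move with parameter $a$. Together with (2.2), this shows that the initial states of all moves have moments bounded uniformly in $k$. Consequently
$$\mathbb E\|h\|^{2p}_{L^\infty(I_k\times\mathcal O_0)}\le C_p\,\varepsilon_k^{-1}e^{2pC_0/\varepsilon_k}.$$
For $k\ge2$, the control vanishes on $I_k$ unless the previous attempt failed. The Cauchy–Schwarz inequality therefore gives
$$\mathbb E\|h\|^{p}_{L^\infty(I_k\times\mathcal O_0)}\le C_p\exp\big(2pC_0\,\varepsilon_k^{-1}-\tfrac12\varepsilon_{k-1}^{-1.04}\big).$$
These bounds are summable, because $1.04(k-1)^2-k^2\to\infty$. As before, $y(T)=0$ a.s. ∎

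## 3. A uniform bound for null-controlled trajectories

We now assume $a_+\ne a_-$. Fix a ball $B(x_0,2\rho)\subset D$ and let $B_*=B(x_0,\rho)$. For an open set $U$, define
$$[u]_U=\sup\big\{\langle u,\psi\rangle:\ \psi\in C_c^\infty(U),\ \|\psi\|_{C^2}\le1\big\}.$$
This section proves the following statement.

**Proposition 3.1.** *For all $T_1,\varepsilon>0$ there is $R>0$ such that, whenever $T\le T_1$, $h\in\mathscr U$ and $[y_0]_{B_*}\ge R$, we have $\mathbb P(y(T)=0)\le\varepsilon$.*

Theorem 1.2(ii) follows by choosing $B_*$ with $[\xi]_{B_*}>0$. Moreover, taking $\varepsilon=1/2$ and conditioning on $\mathcal F_t$, we see that every solution with $y(T)=0$ a.s. satisfies
$$\sup_{t\in[0,T]}[y(t)]_{B_*}\le R\quad\text{a.s.},\tag{3.1}$$
where $R$ does not depend on $y_0$, $h$ or $T\le T_1$.

### 3.1. Technical lemmas

Replacing $(\sigma,W)$ by $(-\sigma,-W)$ if necessary, we assume $a_+>a_-$. Set
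$$a=\tfrac12(a_++a_-),\qquad\kappa=\tfrac12(a_+-a_-)>0,\qquad\sigma_\infty(r)=ar+\kappa|r|,$$
and $f_\infty(r)=b_\pm r$ for $\pm r\ge0$. The functions $\sigma_\infty,f_\infty$ are positively homogeneous, and $\sigma-\sigma_\infty$ and $f-f_\infty$ are bounded. In particular, for some $C_*>0$,
$$\mathsf G(r):=1+|r|+|f(r)|+|\sigma(r)|\le C_*\big(\sigma(r)-ar+C_*\big).\tag{3.2}$$
Inequality (3.2) also holds under (G).

The first lemma is the usual energy estimate for backward equations, combined with (3.2).

**Lemma 3.2.** *Assume (3.2), and let $y$ solve (1.2) with a possibly random initial state. Let $\psi(t,x)$ be smooth, supported in a fixed compact subset of $D$, with $0\le\psi\le1$. Put $X=\langle y,\psi\rangle$. If $\tau\le1$ is a stopping time with $\mathbb E\sup_{t\le\tau}X^2<\infty$, then*
$$\mathbb E\int_0^\tau\langle\mathsf G(y),\psi\rangle^2dt\le C\,\mathbb E\Big(1+X(\tau)^2+\int_0^\tau\langle y,\partial_t\psi+\Delta\psi\rangle^2dt\Big),$$
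*where $C$ is independent of $y$, $\psi$ and $\tau$.*

*Proof.* Let $P=\langle y,\partial_t\psi+\Delta\psi\rangle$, $\Sigma=\langle\sigma(y),\psi\rangle$ and $A=\langle\mathsf G(y),\psi\rangle$. Then $dX=(P+\langle f(y),\psi\rangle)dt+\Sigma\,dW$, and (3.2) gives
$$|\langle f(y),\psi\rangle|\le A\le C(1+|X|+|\Sigma|).$$
For a large constant $\lambda$, the drift of $e^{\lambda t}X^2$ is thus at least $e^{\lambda t}(X^2+\frac12\Sigma^2-P^2-1)$. We localize, take expectations, and use the bound on $A$ again. ∎

For large integers $n$, put
$$B_n=B(x_0,2\rho-1/n),\qquad[\,\cdot\,]_n=[\,\cdot\,]_{B_n},\qquad\delta=\delta_n=n^{-5},\qquad q=300.$$
Choose $\psi_n\in C_c^\infty(B_n)$ with $0\le\psi_n\le1$, $\psi_n=1$ on $B_{n-1}$, and $\|\psi_n\|_{C^k}\le Cn^{2k}$ for $k\le4$. A ball $B$ centred at $x_0$ is called *intermediate* if $B_{n+q-2}\subset B\subset B_{n+q-1}$.

From now on, constants and the lower bound on $n$ depend only on $f$, $\sigma$, $\mathcal O$ and $\rho$.

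**Lemma 3.3.** *Let $\bar\varphi(t)=e^{(\delta-t)\Delta}\psi_{n-1}$, using the heat semigroup of $\mathbb R^d$. For an intermediate ball $B$, define $\varphi$ in the same way using the Dirichlet semigroup of $B$. For large $n$:*

*(a) $1\ge\bar\varphi\ge\varphi\ge e^{-5n}$ on $[0,\delta/2]\times B_n$;*

*(b) $\bar\varphi+|\nabla\bar\varphi|\le e^{-30qn}$ on $[0,\delta]\times(\mathbb R^d\setminus B_{n+q-2})$;*

*(c) $|\partial_\nu\varphi|\le2e^{-30qn}$ on $[0,\delta]\times\partial B$.*

*Proof.* The distance from $B_{n-1}$ to the complement of $B_{n+q-2}$ is $\ell_n\sim(q-1)n^{-2}$. The Gaussian kernel gives $\bar\varphi+|\nabla\bar\varphi|\le C\delta^{-1/2}e^{-\ell_n^2/(8\delta)}$ on that complement. Since $(q-1)^2/8>30q$, this proves (b).

If $x\in B_n$, then $B_{n-2}\cap B(x,3n^{-2})$ contains a ball of radius $\sqrt\delta$. Hence $\bar\varphi(t,x)\ge ce^{-9n/2}$ for $t\le\delta/2$. By (b) and the maximum principle, $\bar\varphi-e^{-30qn}\le\varphi\le\bar\varphi$ in $B$. This proves (a).

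For $x_1\in\partial B$, let $x\mapsto x^*$ be the reflection in the tangent hyperplane at $x_1$. The maximum principle gives $0\le\varphi(t,x)\le\bar\varphi(t,x)-\bar\varphi(t,x^*)$ in $B$, and both functions vanish at $x_1$. Thus (c) follows from (b). ∎

### 3.2. A small-ball estimate for the homogeneous equation

The next lemma is the central estimate. It requires no upper bound on the initial state.

**Lemma 3.4.** *Let $n$ be large, let $B$ be an intermediate ball, and let $\xi\in L^2(B)$ satisfy $[\xi]_n\ge\Theta>0$. The solution of*
$$d\tilde y=(\Delta\tilde y+f_\infty(\tilde y))dt+\sigma_\infty(\tilde y)dW\ \text{ in }B,\qquad\tilde y|_{\partial B}=0,\qquad\tilde y(0)=\xi\tag{3.3}$$
*satisfies*
$$\mathbb P\big(|\langle\tilde y(\delta),\psi_{n-1}\rangle|\le\Theta e^{-8n}\big)\le Ce^{-n/2}.$$

*Proof.* By homogeneity we take $\Theta=1$. Put $J=\lceil e^n\rceil$ and $\vartheta=e^{-n}$. We shall construct $J$ shifts of $W$ that have bounded energy and give well separated values of $\langle\tilde y(\delta),\psi_{n-1}\rangle$.

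*Step 1: the shifts.* We define progressively measurable processes $0=k_0\le k_1\le\dots\le k_J$ with $\|k_j\|_{L^2(0,\delta)}\le j/J$. Suppose $k_j$ is given. Let $\mathbb Q_j$ be the Girsanov measure under which $W+\int_0^\cdot k_j$ is a Brownian motion, and let $y_j$ solve (3.3) driven by this Brownian motion. The law of $y_j$ under $\mathbb Q_j$ is the law of $\tilde y$ under $\mathbb P$, and
$$\mathbb E\,(d\mathbb Q_j/d\mathbb P)^2\le e.\tag{3.4}$$
By homogeneity, $u_j(t)=\exp(-a\int_0^tk_j)\,y_j(t)$ solves
$$du_j=\big(\Delta u_j+f_\infty(u_j)+\kappa k_j|u_j|\big)dt+\sigma_\infty(u_j)\,dW,\qquad u_j(0)=\xi.$$
Define
$$A_j=\|u_j\|_{L^1(B_n)},\qquad\tau_j=\frac\delta2\wedge\inf\Big\{t:\int_0^tA_j^2\ge\vartheta^2\Big\},\qquad k_{j+1}=k_j+\frac{A_j}{J\vartheta}\mathbf 1_{[0,\tau_j]}.$$
Then $\|k_{j+1}-k_j\|_{L^2}\le1/J$, as required.

*Step 2: the threshold $\vartheta^2$ is usually reached.* We claim that
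$$\mathbb P\Big(\int_0^{\tau_j}A_j^2\,dt<\vartheta^2\Big)\le C\vartheta^2.\tag{3.5}$$
Choose $\psi\in C_c^\infty(B_n)$ with $\|\psi\|_{C^2}\le1$ and $\langle\xi,\psi\rangle\ge1/2$. Up to time $\tau_j$, the drift of $\langle u_j,\psi\rangle$ contributes at most
$$C\int_0^{\tau_j}(1+k_j)A_j\,dt\le C\vartheta\le\tfrac18,$$
and its martingale part has bracket at most $C\vartheta^2$. On the event in (3.5) we have $\tau_j=\delta/2$. At some $t\le\tau_j$ we then have $|\langle u_j(t),\psi\rangle|\le A_j(t)\le\vartheta\sqrt{2/\delta}\le1/8$. The martingale part must therefore reach $1/4$ in absolute value, and Doob's inequality gives (3.5).

*Step 3: separation.* The difference $z=u_{j+1}-u_j$ has zero initial and boundary values and solves
$$dz=(\Delta z+\alpha_1z+S)\,dt+\alpha_2z\,dW,\qquad S=\kappa(k_{j+1}-k_j)|u_j|\ge0,$$
with $|\alpha_1|\le C(1+k_{j+1})$ and $|\alpha_2|\le C$. By Itô's formula, the process $\exp(-C\int_0^t(1+k_{j+1}))\,\|z^-(t)\|^2_{L^2(B)}$ is a nonnegative local supermartingale starting from $0$. Hence $z\ge0$.

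Let $U=\langle z,\varphi\rangle$, with $\varphi$ from Lemma 3.3. Since $z\varphi\ge0$ and $\partial_t\varphi+\Delta\varphi=0$, we can write
$$dU=(\bar\alpha_1U+\langle S,\varphi\rangle)\,dt+\bar\alpha_2U\,dW,$$
where the scalar processes $\bar\alpha_i$ obey the same bounds as $\alpha_i$. Therefore
$$U(\delta)=\int_0^\delta\frac{\mathcal E(\delta)}{\mathcal E(t)}\langle S,\varphi\rangle\,dt,\qquad\mathcal E(t)=\exp\Big(\int_0^t(\bar\alpha_1-\tfrac12\bar\alpha_2^2)\,ds+\int_0^t\bar\alpha_2\,dW\Big).$$
Outside an event of probability $2e^{-c/\delta}$, the last stochastic integral stays in $[-1,1]$, and then $\mathcal E(\delta)/\mathcal E(t)\ge c$. Using (3.5) and Lemma 3.3(a), we obtain, with probability at least $1-Ce^{-2n}$,
$$\langle u_{j+1}(\delta)-u_j(\delta),\psi_{n-1}\rangle=U(\delta)\ge\frac{c\,e^{-5n}}{J\vartheta}\int_0^{\tau_j}A_j^2\,dt\ge c\,e^{-7n}.\tag{3.6}$$

*Step 4: conclusion.* With probability at least $1-C/J$, inequality (3.6) holds for every $j<J$. Let
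$$E_j=\{|\langle y_j(\delta),\psi_{n-1}\rangle|\le e^{-8n}\}.$$
On $E_j$ we have $|\langle u_j(\delta),\psi_{n-1}\rangle|\le e^{|a|}e^{-8n}$. So, when all the inequalities (3.6) hold, at most one of the events $E_j$ occurs. It follows that $\sum_{j<J}\mathbb P(E_j)\le1+J\cdot C/J$, and $\mathbb P(E_j)\le Ce^{-n}$ for some $j$. For this $j$, (3.4) gives
$$\mathbb P(E_0)=\mathbb Q_j(E_j)\le\big(e\,\mathbb P(E_j)\big)^{1/2}\le Ce^{-n/2}.\qquad∎$$

### 3.3. Proof of the uniform bound

We return to the controlled equation. The next lemma says that a large state in $B_n$ either propagates to $B_{n-1}$ or is followed by a much larger state in $B_{n+q}$.

**Lemma 3.5.** *There is $n_0$ with the following property. Let $n\ge n_0$, $\Theta\ge e^{9n}$, $[y_0]_n\ge\Theta$ and $h\in\mathscr U$, and set*
$$\tau=\delta_n\wedge\inf\{t\ge0:[y(t)]_{n+q}\ge\Theta e^{27qn}\}.$$
*Then*
$$\mathbb P\big(\tau=\delta_n,\ [y(\delta_n)]_{n-1}<\Theta e^{-9n}\big)\le e^{-n/3}.$$

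*Proof.* Put $M=\Theta e^{27qn}$. We may assume $[y_0]_{n+q}<M$, since otherwise $\tau=0$. Then $[y]_{n+q}\le M$ on $[0,\tau]$, and Lemma 3.2 with $\psi=\psi_{n+q}$ gives
$$\mathbb E\int_0^\tau\|\mathsf G(y)\|^2_{L^1(B_{n+q-1})}\,dt\le Cn^{16}M^2.\tag{3.7}$$
Integrating in polar coordinates, we find a deterministic intermediate ball $B$ such that
$$\mathbb E\int_0^\tau\!\!\int_{\partial B}(1+|y|)\,dS\,dt\le Cn^{10}M.\tag{3.8}$$

Let $\tilde y$ solve (3.3) in this ball, with $\xi=y_0|_B$. The control does not act in $B$, so $z=y-\tilde y$ satisfies there
$$dz=(\Delta z+F)dt+H\,dW,\qquad|F|+|H|\le C(1+|z|),\qquad z(0)=0,\qquad z|_{\partial B}=y|_{\partial B}.$$
Apply Lemma A.1 with $\beta(r)=\sqrt{1+r^2}$ and the function $\varphi$ of Lemma 3.3. Since $|\beta'|\le1$ and $0\le\beta''(r)\le(1+r^2)^{-1}$, an integration by parts gives
$$d\int_B\beta(z)\varphi\,dx\le\Big(C\int_B\beta(z)\varphi\,dx+\int_{\partial B}\beta(y)|\partial_\nu\varphi|\,dS\Big)dt+d\mathcal M,$$
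where $\mathcal M$ is a local martingale. We multiply by $e^{-Ct}$, localize, and use Fatou's lemma, (3.8) and Lemma 3.3(c). The result is
$$\mathbb E\int_B|z(\tau)|\varphi(\tau)\,dx\le C+Cn^{10}e^{-30qn}M\le C\Theta e^{-9n}.$$

Hence the event $\{\tau=\delta,\ |\langle z(\delta),\psi_{n-1}\rangle|>\frac12\Theta e^{-8n}\}$ has probability at most $Ce^{-n}$. Combine this with Lemma 3.4. Outside an event of probability $Ce^{-n/2}$, the equality $\tau=\delta$ implies
$$Cn^4[y(\delta)]_{n-1}\ge|\langle y(\delta),\psi_{n-1}\rangle|\ge\tfrac12\Theta e^{-8n}.$$
The lemma follows for large $n$. ∎

*Proof of Proposition 3.1.* Extend $h$ by zero after time $T$. On the event $\{y(T)=0\}$, the solution then vanishes at all later times. In particular, we may assume $T=T_1$. Choose $N\ge\max\{n_0,q,1/\rho\}$ and put
$$\Theta(t,n)=\exp\big(9n^2+9N^6(T+1-t)\big),\qquad R=\Theta(0,N).$$
Starting from $(s_1,n_1)=(0,N)$, we construct stopping times $s_i$ and levels $n_i\ge N$ such that
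$$[y(s_i)]_{n_i}\ge\Theta(s_i,n_i).\tag{3.9}$$
If $s_i\ge T$, we stop. Otherwise we apply Lemma 3.5 from time $s_i$, with $n=n_i$ and $\Theta=\Theta(s_i,n)$, and set $s_{i+1}=s_i+\tau$. There are three cases.

* *Short step:* $\tau<\delta_n$. Put $n_{i+1}=n+q$. Then (3.9) persists, because $9(n+q)^2-9n^2\le27qn$.
* *Full step:* $\tau=\delta_n$ and $[y(s_{i+1})]_{n-1}\ge\Theta e^{-9n}$. Put $n_{i+1}=\max\{n-1,N\}$. If $n>N$, then (3.9) persists because $9n^2-9(n-1)^2\ge9n$. If $n=N$, it persists because $9N^6\delta_N=9N$.
* *Failure:* neither case occurs, and we stop. Given $\mathcal F_{s_i}$, this has probability at most $e^{-n/3}$.

There are at most $(T+1)n^5$ full steps at level $n$. Between two short steps starting at level $n$, the level must descend from $n+q$ to $n$, so a full step occurs at level $n+1$. Thus at most $C(T+1)n^5$ steps start at level $n$, and
$$\mathbb P(\text{some failure})\le C(T+1)\sum_{n\ge N}n^5e^{-n/3}\le\varepsilon$$
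if $N$ is large.

If the construction never stops, the same count shows that $n_i\to\infty$. By (3.9), this forces $\sup_{t\le T}\|y(t)\|=\infty$, which has probability zero. With probability at least $1-\varepsilon$, the construction therefore reaches a time $s_i\ge T$ at which (3.9) holds. On this event $y(T)\neq0$. ∎

## 4. Applications to local controllability

We keep the notation of Section 3. Both proofs below show that a null-controlled trajectory has a sign in $D$, and then use the following observation.

**Lemma 4.1.** *Assume (H1) or (G). Let $y$ solve (1.2) and satisfy (3.1). If $y\le0$ in $[0,T]\times B_*$ and $y(T)=0$ a.s., then $y=0$ in $[0,T]\times B_*$.*

*Proof.* For $\rho'<\rho$, let $\psi=\exp(-1/(\rho'^2-|x-x_0|^2))$ in $B(x_0,\rho')$, extended by zero. Then $\Delta\psi\ge-C\psi$. The process $X=\langle-y,\psi\rangle$ is nonnegative and bounded. Write $dX=b\,dt+\Sigma\,dW$.

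Under (H1) we have $|\langle f(y),\psi\rangle|\le CX$. Under (G) we have $|\langle f(y),\psi\rangle|\le C(X+\langle g(y),\psi\rangle)\le C(X+|\Sigma|)$. In both cases $b\ge-C(X+|\Sigma|)$. For large $\lambda$, the process $e^{\lambda t}X^2$ is therefore a bounded submartingale. It vanishes at time $T$, so it vanishes identically. ∎

### 4.1. The Lipschitz case

Let $(\Phi_w)_{w\in\mathbb R}$ be the flow of $\dot r=\sigma(r)$. A rapid displacement of $W$ by $w$ acts on the state through $\Phi_w$. The bound (3.1) prevents the control from interfering with this action.

**Lemma 4.2.** *Assume (H1)–(H2), $a_+\ne a_-$ and $y(T)=0$ a.s. Let $\psi\in C_c^\infty(B_*)$, and let $K$ be a constant such that $|\langle y(t),\psi\rangle|\le K$ on $[0,T]$ a.s. Then for every $t<T$, almost surely,*
$$|\langle\Phi_w(y(t)),\psi\rangle|\le K\qquad\text{for all }w\in\mathbb R.$$

*Proof.* By conditioning and continuity, it suffices to treat $t=0$ and a fixed $w\ne0$. Choose cutoffs $\zeta,\zeta_1\in C_c^\infty(B_*;[0,1])$ with $\zeta=1$ on $\operatorname{supp}\psi$ and $\zeta_1=1$ on $\operatorname{supp}\zeta$. For small $\tau>0$, let $\mathbb Q_\tau\sim\mathbb P$ be the measure under which $\widetilde W(t)=W(t)-wt/\tau$ is a Brownian motion on $[0,\tau]$. In $D$ we have
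$$dy=\Big(\Delta y+f(y)+\frac w\tau\sigma(y)\Big)dt+\sigma(y)\,d\widetilde W.$$

Put $A=\langle\mathsf G(y),\zeta_1\rangle$. By (3.1), the processes $\langle y,\zeta_1\rangle$ and $\langle y,\Delta\zeta_1\rangle$ are bounded. By (3.2), the $\mathbb Q_\tau$-drift of $\operatorname{sgn}(w)\langle y,\zeta_1\rangle$ is at least
$$\frac{|w|}\tau(cA-C)-C(1+A).$$
Localizing and taking expectations, we obtain for small $\tau$
$$\mathbb E^{\mathbb Q_\tau}\int_0^\tau A\,dt\le C_w\tau.\tag{4.1}$$

Let $\xi\in C_c^\infty(\mathcal O)$ and $v(t)=\Phi_{wt/\tau}(\xi)$. Then $\partial_tv=\frac w\tau\sigma(v)$, and $v(t)$ is bounded in $W^{1,\infty}$ uniformly in $\tau$ and $t\le\tau$. Apply Lemma A.1 to $z=y-v$, with weight $\zeta$ and $\beta(r)=\sqrt{\varepsilon^2+r^2}$. We have
$$-\beta''(z)\nabla z\cdot(\nabla z+\nabla v)\le\tfrac14\beta''(z)|\nabla v|^2,\qquad\beta''(z)\sigma(y)^2\le C\beta''(z)(z^2+v^2),$$
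and both right-hand sides are bounded. The terms containing $\nabla\zeta$ equal $\int(\beta(z)\Delta\zeta-\beta'(z)\nabla v\cdot\nabla\zeta)\,dx$. If $L$ is the Lipschitz constant of $\sigma$, it follows that
$$d\langle\beta(z),\zeta\rangle\le\Big(\frac{L|w|}\tau\langle\beta(z),\zeta\rangle+C_{\varepsilon,\xi,w}(1+A)\Big)dt+d\mathcal M,$$
with $\mathcal M$ a $\mathbb Q_\tau$-local martingale. By Grönwall's inequality and (4.1),
$$\limsup_{\tau\to0}\mathbb E^{\mathbb Q_\tau}\langle|y(\tau)-\Phi_w(\xi)|,\zeta\rangle\le e^{L|w|}\langle\beta(y_0-\xi),\zeta\rangle.$$
Let $\xi\to y_0$ in $L^2$ and $\varepsilon\to0$. Since $\Phi_w$ is Lipschitz, we conclude that $\mathbb E^{\mathbb Q_\tau}\langle y(\tau),\psi\rangle\to\langle\Phi_w(y_0),\psi\rangle$ as $\tau\to0$. Each of these expectations lies in $[-K,K]$. ∎

*Proof of Theorem 1.4.* (i) Fix a nonzero $\psi\in C_c^\infty(B_*;[0,1])$, and $\zeta\in C_c^\infty(B_*)$ equal to $1$ on $\operatorname{supp}\psi$. Suppose that $T\le1$ and $y(T)=0$ a.s. By (3.1) and Lemma 3.2,
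$$\mathbb E\Big(\int_t^T\langle\mathsf G(y),\psi\rangle^2ds\ \Big|\ \mathcal F_t\Big)\le C.$$
Consequently
$$|\langle y(t),\psi\rangle|=\Big|\mathbb E\Big(\int_t^T\big(\langle y,\Delta\psi\rangle+\langle f(y),\psi\rangle\big)ds\ \Big|\ \mathcal F_t\Big)\Big|\le C\sqrt T,$$
with $C$ independent of $y_0$, $h$ and $T$.

Choose $\eta>0$ such that $\sigma$ has no zero in $(0,\eta]$. If $y_0=\varepsilon\zeta$ with $0<\varepsilon\le\eta$, there is $w$ with $\Phi_w(\varepsilon)=\eta$. Lemma 4.2 then gives $\eta\int\psi\,dx\le C\sqrt T$. This is impossible for small $T$.

(ii) Replacing $y$ by $-y$ if necessary, we assume that $\sigma$ has no zero in $(0,\infty)$. Fix $t<T$ and a nonnegative $\psi\in C_c^\infty(B_*)$, and put
$$p_\pm(w)=\int_{\{\pm y(t)>0\}}|\Phi_w(y(t))|\,\psi\,dx.$$
The flow preserves signs. By (3.1) and Lemma 4.2, the difference $p_+-p_-$ is therefore a.s. bounded on $\mathbb R$. By (H2) we have $p_\pm'=a_\pm p_\pm+O(1)$, so
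$$(p_+-p_-)'=(a_+-a_-)\,p_++O(1).\tag{4.2}$$
Suppose that $y(t)>0$ on a subset of $\{\psi>0\}$ of positive measure. Since $\sigma$ has no positive zero, monotone convergence gives $p_+(w)\to\infty$ either as $w\to+\infty$ or as $w\to-\infty$. By (4.2), $p_+-p_-$ is then unbounded, a contradiction.

Thus $y\le0$ in $[0,T]\times B_*$, and Lemma 4.1 gives $y=0$ there. Countably many such balls cover $D$. ∎

### 4.2. The superlinear case

*Proof of Theorem 1.6.* Extend $y$ by zero after time $T$. It still solves (1.2).

*Step 1: a mean-square version of Lemma 3.5.* Fix $s\in[0,T]$ and an event $E\in\mathcal F_s$ of positive probability. We take $s$ as the origin of time and work under $\mathbb P(\cdot\mid E)$. Define
$$m_n(t)=\sup\Big\{\big(\mathbb E\langle y(t),\psi\rangle^2\big)^{1/2}:\ \psi\in C_c^\infty(B_n),\ \|\psi\|_{C^2}\le1\Big\}.$$
These functions are continuous, and bounded uniformly in $n$ and $t$. We claim that for large $n$ and $\Theta\ge e^{9n}$,
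$$m_n(t_0)\ge\Theta\ \text{ and }\sup_{[t_0,t_0+\delta_n]}m_{n+q}\le\Theta e^{27qn}\quad\Longrightarrow\quad m_{n-1}(t_0+\delta_n)\ge\Theta e^{-9n}.\tag{4.3}$$

Take $t_0=0$. Lemma 3.2 again gives (3.7), now with $\tau=\delta$. Put $A=\|\mathsf G(y)\|_{L^1(B_n)}$. Testing (1.2) with the functions $\psi$ in the definition of $m_n$, we find for $t\le\delta/2$
$$\Theta^2\le m_n(0)^2\le C\,\mathbb EA(t)^2+C\,\mathbb E\int_0^{\delta/2}A^2.$$
Averaging in $t$ gives $\mathbb E\int_0^{\delta/2}A^2\ge c\,\delta\Theta^2$.

Now apply Lemma 3.2 with $\psi=\psi_{n+q-1}\bar\varphi$. By Lemma 3.3, we have $\psi\ge e^{-5n}$ on $[0,\delta/2]\times B_n$ and $|\partial_t\psi+\Delta\psi|\le Cn^4e^{-30qn}\mathbf 1_{B_{n+q-1}}$. Moreover $\psi(\delta)=\psi_{n-1}$. Using (3.7), we obtain
$$c\,\delta e^{-10n}\Theta^2\le C\big(1+n^8m_{n-1}(\delta)^2+n^{24}e^{-6qn}\Theta^2\big).$$
Since $1\le e^{-18n}\Theta^2$, this implies (4.3).

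*Step 2: the uniform bound.* Repeat the iteration in the proof of Proposition 3.1, with $m_n(t)$ in place of $[y(t)]_n$ and (4.3) in place of Lemma 3.5. The iteration is now deterministic and never fails. It cannot continue forever, because the $m_n$ are uniformly bounded. It cannot reach time $T$, because $y$ vanishes from then on. Its initial condition must therefore be false, that is, $m_N(0)<R$, with $R$ independent of $s$ and $E$.

Let $\psi\in C_c^\infty(B_*)$ with $\|\psi\|_{C^2}\le1$. If the event $\{|\langle y(s),\psi\rangle|>R\}$ had positive probability, taking it as $E$ would give a contradiction. By separability and continuity, (3.1) holds.

*Step 3: the sign.* The substitution $(y,W)\mapsto(-y,-W)$ preserves (G) and changes the sign of $a$. We may thus assume $a\ge0$. Fix a nonnegative $\psi\in C_c^\infty(B_*)$ and $\varepsilon>0$. The bounded process $X=\langle y,\psi\rangle$ satisfies $dX=b\,dt+\Sigma\,dW$, where by (3.1) and (G)
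$$\Sigma=aX+\langle g(y),\psi\rangle,\qquad|b|\le C\big(1+\langle g(y),\psi\rangle\big).$$
Assumption (G) also gives $|r|\le\varepsilon'+C_{\varepsilon'}g(r)$ for every $\varepsilon'>0$. Whenever $X\ge\varepsilon$, we therefore have $\Sigma\ge\langle g(y),\psi\rangle\ge c_\varepsilon>0$, and hence $|b|\le C_\varepsilon\Sigma^2$.

Let $\tau$ be the first time after $s$ at which $X\le\varepsilon$. Then $\tau\le T$. For large $\lambda$, the process $e^{\lambda X}$ is a bounded submartingale on $[s,\tau]$. On the event $\{X(s)>\varepsilon\}$ this yields
$$e^{\lambda X(s)}\le\mathbb E\big(e^{\lambda X(\tau)}\mid\mathcal F_s\big)=e^{\lambda\varepsilon},$$
so that event is negligible. Since $s$, $\varepsilon$ and $\psi$ are arbitrary, $y\le0$ in $[0,T]\times B_*$. Lemma 4.1 and a covering of $D$ complete the proof. ∎

## 5. On the scope of the results

Some condition on $\sigma$ near $0$ is needed in Theorem 1.4. If $\sigma$ vanishes in a neighbourhood of the origin, then by (2.1) small bounded data can be steered to zero without ever activating the noise.

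Theorems 1.2(ii) and 1.4 hold for all of $\mathscr U$, and hence for every smaller class of controls. In the positive direction, we have obtained moments of the control only under the flatness assumption of Theorem 1.3. We do not know whether the controls of Theorem 1.2(i) can always be taken in $L^2_{\mathbb F}(0,T;L^2(\mathcal O_0))$, for instance when $\sigma(y)=\sin y$.

Finally, Theorem 1.6 depends on the sign of $g$. It does not cover odd superlinear noises such as $ay+y^3$, or a superlinear drift with a linear noise.

## Appendix A. Auxiliary results

**Lemma A.1 (localized Itô formula).** *Let $B$ be a ball, and let $z$ be adapted with paths in $C([0,\tau];L^2(B))\cap L^2(0,\tau;H^1(B))$. Suppose that $dz=(\operatorname{div}V+F)dt+H\,dW$ in $\mathcal D'(B)$, where $V,F,H$ are progressively measurable and a.s. square integrable. Let $\beta\in C^2(\mathbb R)$ have bounded second derivative, and let $\varphi\in C^1([0,\tau]\times\overline B)$ vanish on $\partial B$. Then*
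$$
\begin{aligned}
d\int_B\beta(z)\varphi\,dx={}&\int_B\Big(\beta(z)\partial_t\varphi-V\cdot\nabla(\beta'(z)\varphi)+\beta'(z)F\varphi+\tfrac12\beta''(z)H^2\varphi\Big)dx\,dt\\
&+\int_B\beta'(z)H\varphi\,dx\,dW.
\end{aligned}
$$

*Proof.* If $\varphi$ has compact support in $B$, mollify the equation in $x$, apply the scalar Itô formula at each point, and pass to the limit. In general, multiply $\varphi$ by cutoffs that equal $1$ outside a $1/k$-neighbourhood of $\partial B$ and have gradients $O(k)$. Since $\varphi$ vanishes on $\partial B$, the products and their first derivatives are uniformly bounded and converge pointwise. Dominated convergence gives the formula. ∎

**Lemma A.2.** *Let $H$ be progressively measurable with $|H|\le M$, and let $Z(t)=\int_0^te^{(t-s)\Delta}H(s)\,dW(s)$, using the Dirichlet semigroup of $\mathcal O$. For $\tau\le1$ and $\lambda>0$,*
$$\mathbb P\Big(\sup_{t\le\tau}\|Z(t)\|_{L^\infty}>\lambda M\tau^{2/5}\Big)\le Ce^{-c\lambda^2}.$$

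*Proof.* We use the factorization method of [DKZ87]:
$$Z(t)=c_0\int_0^t(t-r)^{-3/4}e^{(t-r)\Delta}Y(r)\,dr,\qquad Y(r)=\int_0^r(r-s)^{-1/4}e^{(r-s)\Delta}H(s)\,dW(s).$$
Each $Y(r,x)$ is a stochastic integral with bracket at most $2M^2\tau^{1/2}$. Hence $\|Y(r,x)\|_{L^p(\Omega)}\le C\sqrt p\,M\tau^{1/4}$. For $p\ge10(d+1)$, the bound $\|e^{t\Delta}\|_{L^p\to L^\infty}\le t^{-d/(2p)}$ and Hölder's inequality give
$$\sup_{t\le\tau}\|Z(t)\|_{L^\infty}\le C\tau^{\frac14-\frac d{2p}-\frac1p}\|Y\|_{L^p((0,\tau)\times\mathcal O)},$$
with $C$ independent of $p$. The $L^p(\Omega)$ norm of the left-hand side is therefore at most $C\sqrt p\,M\tau^{2/5}$. Markov's inequality with $p$ proportional to $\lambda^2$ proves the claim for large $\lambda$. The remaining values of $\lambda$ are covered by increasing $C$. ∎
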